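\documentclass{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\indeg}{in}
\DeclareMathOperator{\outdeg}{out}
\newcommand{\Flow}{\mathcal F}
\newcommand{\Suf}{\mathcal S}
\newcommand{\Pre}{\mathcal P}
\newcommand{\Lat}{\mathcal L}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\defn}[1]{\emph{#1}}

\title{Linear intervals in framing lattices via mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

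\begin{abstract}
A framing of an acyclic directed graph $G$ determines a triangulation of
its flow polytope, whose dual graph is the Hasse diagram of a lattice.
These framing lattices include the weak order on permutations and the
alt $\nu$-Tamari lattices. Von Bell and Ceballos conjectured that the
number of intervals that are chains of a given length does not depend on
the framing. We prove this conjecture for every graph. We classify the
linear intervals and match them with the cells of certain fine mixed
subdivisions. This expresses their number as an explicit sum of mixed
volumes, or equivalently of values of the Kostant partition function
of~$G$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An interval of a poset is \defn{linear} if it is totally ordered, and its
\defn{length} is then its number of cover relations. Chenevi\`ere~\cite{Che}
discovered that the Tamari lattice and the lattice of Dyck paths have
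equally many linear intervals of each length, although their total numbers
of intervals are very different. This paper gives a geometric reason for
such coincidences. We first describe it in a familiar case.

The weak order on the permutations of $n$ letters is dual to the standard
triangulation of the cube $[0,1]^n$. One obtains a linear interval of
length $k$ by sliding a letter past $k$ neighbors that are all larger, or
all smaller. For $2\le k\le n$, each of the two kinds occurs
$n!\,(n-k)/(k+1)$ times. This number can also be read off the cube. If we
stretch its last $n-v$ sides by the factor $1+\lambda$, the normalized
volume becomes $n!\,(1+\lambda)^{n-v}$, and
\[
\sum_{v=1}^{n-1} n!\,(1+\lambda)^{n-v}
=(n-1)\,n!+\sum_{k=1}^{n}\binom nk\,\frac{n!\,(n-k)}{k+1}\,\lambda^k .
\]
The left side makes no reference to a triangulation. Other triangulations
of the cube give other lattices, as in Figure~\ref{fig_cube}, and for all
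those that come from a framing the same numbers appear.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.6,
  p/.style={circle,fill,inner sep=1.5pt}]
\draw (0,0) node[p]{} -- (-1,1.3) node[p]{} -- (-1,2.7) node[p]{}
  -- (0,4) node[p]{} -- (1,2.7) node[p]{} -- (1,1.3) node[p]{} -- (0,0);
\draw (6,0) node[p]{} -- (6,1) node[p]{} -- (5,2) node[p]{}
  -- (6,3) node[p]{} -- (6,4) node[p]{};
\draw (6,1) -- (7,2) node[p]{} -- (6,3);
\end{tikzpicture}
\caption{Two framing lattices of the $3$-dimensional cube. They have $17$
and $20$ intervals. Both have $6$, $6$ and $4$ linear intervals of lengths
$0$, $1$ and $2$.}
\label{fig_cube}
\end{figure}

The general setting goes back to Danilov, Karzanov and
Koshevoy~\cite{DKK}, who attached a triangulation of the flow polytope
$\Flow_G$ to every framing $F$ of an acyclic graph~$G$. Von Bell,
Gonz\'alez D'Le\'on, Mayorga Cetina and Yip~\cite{BGMY} obtained the
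$\nu$-Tamari and $\nu$-Dyck lattices from two framings of one graph. Von
Bell and Ceballos~\cite{vBC} then proved that every framing gives a
lattice $\Lat_{G,F}$. Their family contains the weak order, the $s$-weak
order, the Cambrian lattices of type~$A$ and the cross-Tamari lattices.
They conjectured that, for fixed $G$ and $k$, all the lattices
$\Lat_{G,F}$ have the same number of linear intervals of length $k$.

For $k\le1$ this follows from Ehrhart theory, because one is counting
maximal simplices and interior walls of a unimodular triangulation. For
larger $k$, to our knowledge, it was known only in special families. The
closest result is that of Ceballos and Chenevi\`ere~\cite{CC}, who treated
the alt $\nu$-Tamari lattices by bijections on trees; see
also~\cite{Che,CheThesis}. Recent work gives cubical
coordinates~\cite{BC} and polytopal realizations~\cite{FCB} of all framing
lattices.

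Our method comes from Ceballos' study of the alt
$\nu$-associahedron~\cite{Ceb}, which builds on~\cite{CPS}. There, the alt
$\nu$-Tamari lattices are dual to non-crossing triangulations of
equivalent polytopes, and the Cayley trick turns these into fine mixed
subdivisions of a single polytope. The face numbers agree because the
polytope determines them. Linear intervals are not faces, so this principle
does not apply to them directly. We make it apply by adding one edge to
$G$. The linear intervals then become cells of fine mixed subdivisions,
and mixed volumes count them.

For an inner vertex $v$ of $G$, let $\Pre_v$ be the convex hull of the
paths from the source to $v$, and $\Suf_v$ the convex hull of the paths
from $v$ to the sink. Put $d=\dim\Flow_G$. For either of these polytopes
$K$, define the mixed volumes $V_k(K)$ by
\begin{equation}\label{eq_mixed}
\Vol(\Flow_G+\lambda K)=\sum_{k=0}^{d}\binom dk V_k(K)\,\lambda^k
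\qquad(\lambda\ge0),
\end{equation}
where $\Vol$ is the normalized volume, and set $V_k(K)=0$ for $k>d$.

\begin{theorem}[Theorems~\ref{thm_classification} and~\ref{thm_corner}]
\label{thm_main}
Let $G$ be a flow graph, and consider the following sums over its inner
vertices:
\[
I_k=\sum_v\bigl(\indeg(v)-1\bigr)V_k(\Suf_v),\qquad
O_k=\sum_v\bigl(\outdeg(v)-1\bigr)V_k(\Pre_v).
\]
For every framing $F$, the number of linear intervals of length $k$ in
$\Lat_{G,F}$ is
\begin{enumerate}
\item $\Vol(\Flow_G)$ for $k=0$;
\item $I_1=O_1$ for $k=1$;
\item $I_k+O_k$ for $k\ge2$.
\end{enumerate}
In particular, it does not depend on $F$.
\end{theorem}

The invariance holds separately for each term of these sums
(Theorem~\ref{thm_corner}). Section~\ref{sec_enumeration} rewrites the
terms as numbers of integer flows, shows that each is log-concave in $k$,
and determines the length of the longest linear interval.

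\section{The framing lattice}\label{sec_lattice}

We recall the results of~\cite{DKK,vBC} that we need, and then describe a
maximal simplex locally at one vertex.

\subsection{Flow polytopes and their triangulations}

A \defn{flow graph} $G=(V,E)$ is a finite acyclic directed multigraph with
a unique source $s$ and a unique sink $t\neq s$. Graphs with several
sources or sinks are covered by merging these, which changes nothing
below. The remaining vertices are \defn{inner}, and $\indeg(v)$ and
$\outdeg(v)$ denote their degrees. A \defn{route} is a path from $s$
to~$t$. A \defn{prefix} at an inner vertex $v$ is a path from $s$ to $v$,
and a \defn{suffix} at $v$ is a path from $v$ to $t$. We write a route
through $v$ as $PQ$, where $P$ is a prefix and $Q$ is a suffix at $v$.

We identify paths with their indicator vectors in $\mathbb R^E$. The
\defn{flow polytope} $\Flow_G$ is the convex hull of the routes, and has
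dimension $d=|E|-|V|+1$. The polytopes $\Flow_G$, $\Pre_v$ and $\Suf_v$ lie
in translates of the $d$-dimensional space $W$ of vectors with zero net
flow at every vertex. We normalize $\Vol$ so that a unimodular simplex of
the lattice $W\cap\mathbb Z^E$ has volume one.

A \defn{framing} $F$ consists of a total order on the incoming edges and a
total order on the outgoing edges of every inner vertex. It orders the
suffixes at $v$ lexicographically. It also orders the prefixes at $v$
lexicographically, reading them backwards from $v$.

A route $PQ'$ is \defn{clockwise} to a route $P'Q$ at $v$ if $P<P'$ and
$Q<Q'$. The maximal common subpath $Z$ of the two routes that contains $v$
is then called a \defn{subroute of conflict}. It may be a single vertex.
The first route enters $Z$ by a smaller edge than the second, and leaves
it by a larger edge. Conversely, this condition on the four edges makes the
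first route clockwise to the second at every vertex of $Z$. The
\defn{crossing piece} of either route consists of $Z$ together with the
edges by which that route enters and leaves $Z$. Whether two routes
conflict along $Z$ depends only on these pieces.

We say that one route is \defn{clockwise} to another if this holds at some
vertex. A \defn{clique} is a set of routes none of which is clockwise to
another.

\begin{theorem}[\cite{DKK}, see also \cite{MMS}]\label{thm_DKK}
The maximal cliques are the vertex sets of the maximal simplices of a
regular unimodular triangulation of $\Flow_G$.
\end{theorem}

We use three consequences of this theorem freely. A clique is maximal if
and only if it has $d+1$ routes. Every edge of $G$ lies on some route of
each maximal clique. A set of $d$ routes lies in at most two maximal
cliques.

\subsection{The lattice on maximal cliques}

Let $C$ and $C'=(C\setminus\{R^-\})\cup\{R^+\}$ be maximal cliques such
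that $R^-$ is clockwise to $R^+$. The step from $C$ to $C'$ is called a
\defn{rotation}. The following results are due to von Bell and Ceballos.
We state them with the conventions of \cite[Sections 2 and 4]{BC}.

\begin{theorem}[\cite{vBC}]\label{thm_vBC}
\leavevmode
\begin{enumerate}
\item The rotations are the cover relations $C\lessdot C'$ of a lattice
$\Lat_{G,F}$ on the maximal cliques, called the \defn{framing lattice}.
\item We have $C\le C'$ if and only if no route of $C'$ is clockwise to a
route of $C$.
\item The two routes exchanged by a rotation $C\lessdot C'$ have a unique
subroute of conflict $Z$. If we write $R^-=PQ'$ and $R^+=P'Q$ at a vertex
of $Z$, then the routes
\[
R^{\lo}=PQ\qquad\text{and}\qquad R^{\hi}=P'Q'
\]
belong to $C\cap C'$.
\end{enumerate}
\end{theorem}

The routes $R^{\lo}$ and $R^{\hi}$ do not depend on the chosen vertex
of~$Z$. They determine the ends of $Z$ as follows.
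\begin{itemize}
\item The first vertex of $Z$ is the first vertex from which $R^-$ and
$R^{\hi}$ agree all the way to $t$.
\item The last vertex of $Z$ is the last vertex up to which $R^-$ and
$R^{\lo}$ agree all the way from $s$.
\end{itemize}

\begin{remark}[Two symmetries]\label{rem_symmetry}
Reversing all the orders of the framing reverses the clockwise relation. It
replaces the lattice by its dual, exchanges $R^-$ with $R^+$, and exchanges
$R^{\lo}$ with $R^{\hi}$. We call this \defn{duality}.

Reversing all the orders and also all the edges preserves the clockwise
relation, and hence the lattice. It keeps $R^-$ and $R^+$, exchanges
$R^{\lo}$ with $R^{\hi}$, and exchanges prefixes with suffixes. We call
this the \defn{mirror symmetry}.
\end{remark}

\begin{example}[The alt $\nu$-Tamari lattices]\label{ex_alt}
Let $U$ be a stack set as in~\cite{Ceb}. It consists of the points $(i,j)$
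with $0\le i\le a$ and $0\le j<u_i$, where $u_0,\dots,u_a$ is a unimodal
sequence of positive integers with maximum $b+1$. Take a path of inner
vertices $v_b\to\dots\to v_0$. Add an edge $s\to v_{u_i-1}$ for each column
$i$, and an edge $v_j\to t$ for each row $j$. The routes correspond to the
points of $U$.

Order the incoming edges so that prefixes are sorted by column, which is
possible by unimodality. Order the outgoing edges so that suffixes are
sorted by row. Then $(i,j)$ is clockwise to $(i',j')$ exactly when $i<i'$,
$j>j'$, and the rectangle they span lies in $U$. So the maximal cliques are
the $U$-trees of~\cite{Ceb}, and $\Lat_{G,F}$ is an alt $\nu$-Tamari
lattice. Permuting the columns changes the framing but not the graph.
\end{example}

\subsection{The staircase at a vertex}

We view the routes through an inner vertex $v$ as pairs (prefix, suffix),
with the product order. None of a set of such routes is clockwise to
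another at $v$ exactly when the set is a chain in this order.

\begin{lemma}\label{lem_splice}
Let $v$ be an inner vertex.
\begin{enumerate}
\item Let $PQ$ be a route through $v$. Suppose that a route $R$ is
clockwise to $PQ$, but not at $v$. Then $R$ is clockwise to every route
starting with $P$, or to every route ending with $Q$.
\item Let $C$ be a clique, and let $D$ be a set of routes whose members
avoiding $v$ belong to $C$. Suppose that the routes of $D$ through $v$ form
a chain, and that each of their prefixes and suffixes at $v$ is a single
edge or is contained in a route of $C$. Then $D$ is a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
If a subroute of conflict of $PQ$ avoids $v$, then the crossing piece of
$PQ$ lies inside $P$ or inside $Q$. This proves (1).

In (2), a subroute of conflict of two routes of $D$ must avoid $v$, by the
chain condition. Each of the two crossing pieces then lies in a route
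avoiding $v$, in a prefix at $v$, or in a suffix at $v$. It has at least
two edges, so it lies in a route of $C$. This gives a conflict in $C$,
which is impossible.
\end{proof}

The \defn{staircase} of a maximal clique $C$ at $v$ is the increasing list
of its routes through $v$. By the next lemma it is a lattice path, that
is, a $U$-tree in the sense of~\cite{Ceb} for a rectangle $U$.

\begin{lemma}\label{lem_staircase}
Let $C$ be a maximal clique.
\begin{enumerate}
\item Two consecutive routes of a staircase of $C$ have the same prefix or
the same suffix.
\item Suppose that $PQ<PQ'<P'Q'$ are consecutive in a staircase of $C$.
Then replacing $PQ'$ by $P'Q$ is a rotation.
\item For every rotation of $C$, the routes $R^{\lo},R^-,R^{\hi}$ are
consecutive in the staircase of $C$ at each vertex of the subroute of
conflict.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $PQ$ and $P'Q'$ are consecutive, with $P<P'$ and $Q<Q'$. By
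Lemma~\ref{lem_splice}(2) we could add $PQ'$ to $C$, against maximality.
This proves (1). In (2), the same lemma shows that the new set is a clique,
and it has $d+1$ routes. In (3), any further route of $C$ between $R^{\lo}$
and $R^{\hi}$ would be clockwise to $R^+$. But it would also lie in the new
clique, which contains $R^+$.
\end{proof}

\section{The linear intervals}\label{sec_linear}

Throughout this section, $C_0\lessdot C_1\lessdot\dots\lessdot C_k$ is a
saturated chain. We write $\rho_j$ for the rotation $C_{j-1}\lessdot C_j$,
and $R_j^-,R_j^+,R_j^{\lo},R_j^{\hi}$ for its four routes.

\subsection{Runs and corners}

\begin{definition}
Two consecutive rotations $\rho_j,\rho_{j+1}$ are
\begin{itemize}
\item \defn{in-linked} if $R_{j+1}^-=R_j^{\lo}$ and $R_{j+1}^{\hi}=R_j^+$;
\item \defn{out-linked} if $R_{j+1}^-=R_j^{\hi}$ and $R_{j+1}^{\lo}=R_j^+$.
\end{itemize}
A saturated chain of length $k\ge1$ is an \defn{in-run} if all its
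consecutive rotations are in-linked, and an \defn{out-run} if they are all
out-linked.
\end{definition}

The mirror symmetry exchanges in-runs with out-runs. A single rotation is
a run of both kinds. For $k\ge2$ the two kinds are disjoint, because
$R_1^{\lo}\ne R_1^{\hi}$.

A \defn{corner} at an inner vertex $u$ is a pair $c=(e,e')$ of incoming
edges of $u$ that are consecutive in the framing, with $e<e'$. These are
the left corners of Berggren and Chenevi\`ere~\cite{BC}. There are
$\indeg(u)-1$ corners at $u$. Given a maximal clique $C$, let $P_c(C)$ be
the largest prefix that ends with $e$ and lies on a route of $C$. The
\defn{reach} of $C$ at $c$ is
\[
r_c(C)=\#\{\text{routes of $C$ that start with }P_c(C)\}-1 .
\]

\begin{lemma}\label{lem_runs}
Let $k\ge1$. The in-runs of length $k$ that start at $C_0$ are in bijection
with the corners $c$ such that $r_c(C_0)\ge k$. For the run associated to a
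corner $c$ at $u$, the staircase of $C_0$ at $u$ contains consecutive
routes
\begin{equation}\label{eq_run}
PQ_0<PQ_1<\dots<PQ_k<P'Q_k,\qquad P=P_c(C_0),
\end{equation}
and $\rho_j$ replaces $PQ_{k-j+1}$ by $P'Q_{k-j}$.
\end{lemma}

\begin{proof}
Consider an in-run, and let $u$ be the first vertex of the subroute of
conflict of $\rho_1$. Write $R_1^-=PQ_k$ and $R_1^{\hi}=P'Q_k$ at $u$. The
prefixes $P$ and $P'$ end with edges $e<e'$.

Suppose that $R_j^-=PQ_{k-j+1}$ and $R_j^{\hi}=P'Q_{k-j+1}$. Since
$e\ne e'$, the subroute of conflict of $\rho_j$ starts at $u$. Hence
$R_j^{\lo}=PQ_{k-j}$ and $R_j^+=P'Q_{k-j}$ for some suffix
$Q_{k-j}<Q_{k-j+1}$. If $j<k$, these two routes are $R_{j+1}^-$ and
$R_{j+1}^{\hi}$. By induction, all the rotations have the stated form.

By Lemma~\ref{lem_staircase}(3), the routes in~\eqref{eq_run} are
consecutive in the staircase of $C_0$. So no route of $C_0$ has a prefix
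strictly between $P$ and $P'$. As $C_0$ uses every edge, $c=(e,e')$ is a
corner, $P=P_c(C_0)$, and $r_c(C_0)\ge k$.

Conversely, let $c=(e,e')$ be a corner with $r_c(C_0)\ge k$. Take the last
$k+1$ routes of the staircase that start with $P=P_c(C_0)$. The next route
has a prefix ending with $e'$, and by Lemma~\ref{lem_staircase}(1) it keeps
the suffix. This gives~\eqref{eq_run}, and $k$ applications of
Lemma~\ref{lem_staircase}(2) produce an in-run. The two constructions are
inverse to each other.
\end{proof}

\subsection{Runs are linear intervals}

\begin{proposition}\label{prop_run_linear}
If $C_0\lessdot\dots\lessdot C_k$ is a run, then
$[C_0,C_k]=\{C_0,\dots,C_k\}$.
\end{proposition}

\begin{proof}
By the mirror symmetry we may assume that the chain is an in-run, with the
notation of Lemma~\ref{lem_runs}. It is enough to show that
$C_j\lessdot D\le C_k$ implies $D=C_{j+1}$.

Let $R^-,R^+,R^{\hi}$ be the routes of the rotation $C_j\lessdot D$. Since
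$R^-$ is clockwise to $R^+\in D$, Theorem~\ref{thm_vBC}(2) gives
$R^-\notin C_k$. Therefore $R^-=PQ_i$ with $1\le i\le k-j$. If $i=k-j$,
then $D$ and $C_{j+1}$ both contain $C_j\setminus\{R^-\}$, so they are
equal.

Assume that $i<k-j$. Then $C_j$ contains $PQ_{i-1}$ and $PQ_{i+1}$, so
$R^-$ is its only route with suffix $Q_i$ at $u$. The route
$R^{\hi}\in C_j$ is different from $R^-$, and agrees with it from the first
vertex of the subroute of conflict onwards. That vertex must therefore come
strictly after $u$. It follows that the crossing piece of $R^-$ lies inside
$Q_i$. Then $P'Q_i\in C_k$ is also clockwise to $R^+\in D$, which
contradicts $D\le C_k$.
\end{proof}

\subsection{Linear intervals are runs}

The following lemma produces a second atom in an interval.

\begin{lemma}\label{lem_atom}
Let $C\le C'$. Let $X_1<X_2$ be prefixes and $Y_1<Y_2$ be suffixes at an
inner vertex $v$. If
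\[
X_1Y_1,\ X_1Y_2,\ X_2Y_2\in C\qquad\text{and}\qquad X_2Y_1\in C',
\]
then there is a maximal clique $D$ with $C\lessdot D\le C'$ and
$X_1Y_2\notin D$.
\end{lemma}

\begin{proof}
The neighbors of $X_1Y_2$ in the staircase of $C$ at $v$ have the form
$X_1Y$ and $XY_2$, with $Y_1\le Y<Y_2$ and $X_1<X\le X_2$. Let $D$ be the
result of the rotation that replaces $X_1Y_2$ by $XY$.

Since $C\le C'$, no route of $C'$ is clockwise to a route of $C$. By
Theorem~\ref{thm_vBC}(2), it remains to exclude a route $R\in C'$ that is
clockwise to $XY$. If $R$ is clockwise to $XY$ at $v$, then it is clockwise
to $X_2Y_1\in C'$, which is impossible. Otherwise,
Lemma~\ref{lem_splice}(1) makes $R$ clockwise to $XY_2$ or to $X_1Y$. Both
belong to $C$, so this is impossible as well.
\end{proof}

\begin{lemma}\label{lem_two}
If $[C_0,C_2]$ is linear, then $\rho_1,\rho_2$ are in-linked or out-linked.
\end{lemma}

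\begin{proof}
We have $R_2^-\neq R_1^+$, since otherwise three maximal cliques would
share $d$ routes. Hence $R_2^-\in C_0$.

Suppose that $R_1^+\notin\{R_2^{\lo},R_2^{\hi}\}$. Then
$R_2^{\lo},R_2^-,R_2^{\hi}\in C_0$ and $R_2^+\in C_2$. Lemma~\ref{lem_atom}
gives $C_0\lessdot D\le C_2$ with $R_2^-\notin D$. As $R_2^-\in C_1$, we
have $D\ne C_1$, against linearity. We conclude that
$R_1^+\in\{R_2^{\lo},R_2^{\hi}\}$. By duality, also
$R_2^-\in\{R_1^{\lo},R_1^{\hi}\}$.

By the mirror symmetry we may assume that $R_2^-=R_1^{\lo}$. If
$R_1^+=R_2^{\hi}$, the rotations are in-linked. It remains to exclude
$R_1^+=R_2^{\lo}$.

Write $R_1^-=PQ'$ and $R_1^+=P'Q$ at a vertex $u$ of the subroute of
conflict of $\rho_1$. Let $v$ be a vertex of the subroute of conflict of
$\rho_2$. The routes $R_2^-=PQ$ and $R_2^{\lo}=P'Q$ have the same prefix at
$v$, so $v$ comes strictly before $u$. The route $R_2^{\hi}$ agrees with
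$PQ$ from $v$ onwards and has a larger prefix at $v$. Thus
$R_2^{\hi}=P''Q$ at $u$, with $P''>P$. This route lies in $C_1$ and differs
from $R_2^{\lo}=R_1^+$, so it lies in $C_0$. But $PQ'\in C_0$ is clockwise
to it at $u$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_three}
If one of the pairs $\rho_1,\rho_2$ and $\rho_2,\rho_3$ is in-linked and
the other is out-linked, then $[C_0,C_3]$ is not linear.
\end{lemma}

\begin{proof}
By the mirror symmetry, assume that the first pair is in-linked. Let $w$ be
the last vertex of the subroute of conflict of $\rho_2$. At $w$, write
\[
R_2^{\lo}=XY,\qquad R_2^-=XY',\qquad R_2^+=X'Y,\qquad R_2^{\hi}=X'Y'.
\]
The suffixes $Y<Y'$ start with different edges. Since $R_3^-=X'Y'$ and
$R_3^{\lo}=X'Y$, the subroute of conflict of $\rho_3$ also ends at $w$.
Therefore $R_3^{\hi}=X''Y'$ and $R_3^+=X''Y$ for a prefix $X''>X'$.

The routes of $C_2$ that are not in $C_0$ are among $R_1^+=X'Y'$ and
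$R_2^+=X'Y$. So the routes $XY$ and $X''Y'$ of $C_2$ lie in $C_0$. Moreover
$XY'=R_1^{\lo}$ lies in $C_0\cap C_1$, and $X''Y\in C_3$. By
Lemma~\ref{lem_atom}, there is a maximal clique $D$ with
$C_0\lessdot D\le C_3$ and $XY'\notin D$. It is different from $C_1$.
\end{proof}

\begin{theorem}\label{thm_classification}
For $k\ge1$, the linear intervals of length $k$ in $\Lat_{G,F}$ are exactly
the in-runs and the out-runs of length $k$.
\end{theorem}

\begin{proof}
Runs are linear intervals by Proposition~\ref{prop_run_linear}. Conversely,
every subinterval of a linear interval is linear. So any two consecutive
rotations in it are linked by Lemma~\ref{lem_two}, and all these links have
the same kind by Lemma~\ref{lem_three}.
\end{proof}

\section{Geometric realization of the runs}\label{sec_geometry}

We now realize the in-runs at a fixed corner as the cells of a fine mixed
subdivision. The passage from a non-crossing triangulation to a mixed
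subdivision follows~\cite[Section~4]{Ceb}, and rests on the Cayley
trick~\cite{HRS}. For other uses of additional source edges and of the
Cayley trick for flow polytopes, see~\cite{MM,GMPTY}.

\subsection{Triangulation of the Cayley polytope}

Fix a corner $c=(e,e')$ at a vertex $u$. Let $G^c$ be the framed graph
obtained from $G$ by adding an edge $e^*$ from $s$ to $u$, placed between
$e$ and $e'$ in the framing. Its routes are the routes of $G$ and the paths
$e^*Q$, where $Q$ is a suffix at $u$. Hence
\[
\Flow_{G^c}=\operatorname{conv}
\bigl((\Flow_G\times\{0\})\cup(\Suf_u\times\{1\})\bigr)
\]
is the Cayley polytope of $\Flow_G$ and $\Suf_u$. The last coordinate is
the flow on $e^*$.

A maximal clique of $G^c$ has $d+2$ routes. We say that it has \defn{type}
$k$ if exactly $k+1$ of them use $e^*$. Since it uses both $e^*$ and $e$,
we have $0\le k\le d$.

\begin{proposition}\label{prop_insertion}
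The maximal cliques of $G^c$ of type $k$ are in bijection with the maximal
cliques $C$ of $G$ such that $r_c(C)\ge k$.
\end{proposition}

\begin{proof}
Let $r_c(C)\ge k$ and $P=P_c(C)$. Let $Q_0<\dots<Q_k$ be the $k+1$ largest
suffixes that follow $P$ in $C$. Define
\[
C^*=\bigl(C\setminus\{PQ_1,\dots,PQ_k\}\bigr)\cup\{e^*Q_0,\dots,e^*Q_k\}.
\]
The remaining routes of $C$ through $u$ are of two kinds. Those with prefix
at most $P$ have suffix at most $Q_0$, and their prefix is smaller than
$e^*$. The others have suffix at least $Q_k$, and their prefix is larger
than $e^*$. So the routes of $C^*$ through $u$ form a chain. By
Lemma~\ref{lem_splice}(2), $C^*$ is a clique of $G^c$. It has $d+2$ routes,
so it is maximal, and its type is $k$.

Conversely, let $C^*$ be a maximal clique of type $k$. Its routes
$e^*Q_0<\dots<e^*Q_k$ are consecutive in the staircase at $u$. By
Lemma~\ref{lem_staircase}(1), the route just before them is $PQ_0$, where
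$P$ is the largest prefix in $C^*$ that ends with $e$. Replace
$e^*Q_0,\dots,e^*Q_k$ by $PQ_1,\dots,PQ_k$. The routes through $u$ still
form a chain, so Lemma~\ref{lem_splice}(2) gives a clique $C$. It avoids
$e^*$ and has $d+1$ routes, so it is a maximal clique of $G$. Moreover
$P=P_c(C)$, and $Q_0,\dots,Q_k$ are the $k+1$ largest suffixes that follow
$P$ in $C$. The two maps are therefore inverse to each other.
\end{proof}

\subsection{Fine mixed subdivision of the polytope
$\Flow_G+\lambda\Suf_u$}

\begin{proposition}\label{prop_cells}
The number of maximal cliques of $G^c$ of type $k$ is $V_k(\Suf_u)$.
\end{proposition}

\begin{proof}
Cut $\Flow_{G^c}$ by the hyperplane where the last coordinate equals $y$,
with $0<y<1$. The section is $(1-y)\Flow_G+y\Suf_u$, and the triangulation
of Theorem~\ref{thm_DKK} induces a subdivision of it. A simplex of type $k$
has a face $A$ of dimension $d-k$ at height $0$ and a face $B$ of dimension
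$k$ at height $1$. It contributes the cell $(1-y)A+yB$.

Choose a vertex of $A$ and a vertex of $B$. Take the edge vectors of $A$
and of $B$ at these vertices, and the vector that joins the two vertices.
As the simplex is unimodular, these $d+1$ vectors form a basis of the
lattice of integer vectors on $G^c$ with zero net flow. The joining vector
has last coordinate $1$, and the others have last coordinate $0$. So the
other $d$ vectors form a basis of $W\cap\mathbb Z^E$. In this basis the
cell is a product of two dilated standard simplices, and its normalized
volume is
\[
d!\cdot\frac{(1-y)^{d-k}}{(d-k)!}\cdot\frac{y^k}{k!}
=\binom dk(1-y)^{d-k}y^k .
\]
Let $N_k$ be the number of maximal cliques of type $k$. Add the volumes of
all cells, divide by $(1-y)^d$, and put $\lambda=y/(1-y)$. We obtain
\[
\Vol(\Flow_G+\lambda\Suf_u)=\sum_{k=0}^d\binom dkN_k\,\lambda^k
\qquad\text{for all }\lambda>0 .
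\]
Comparison with~\eqref{eq_mixed} gives $N_k=V_k(\Suf_u)$.
\end{proof}

\begin{theorem}\label{thm_corner}
For every framing of $G$, every corner $c$ at an inner vertex $u$, and
every $k\ge0$,
\[
\#\{C\in\Lat_{G,F}:\ r_c(C)\ge k\}=V_k(\Suf_u).
\]
Consequently, for $k\ge1$ the lattice $\Lat_{G,F}$ has $I_k$ in-runs and
$O_k$ out-runs of length $k$.
\end{theorem}

\begin{proof}
For $k\le d$, the identity combines Propositions~\ref{prop_insertion}
and~\ref{prop_cells}. For $k>d$ both sides vanish. By Lemma~\ref{lem_runs},
summing over all corners counts the in-runs, and the sum is $I_k$. The
mirror symmetry exchanges in-runs with out-runs, in-degrees with
out-degrees, and $\Suf_v$ with $\Pre_v$. This gives $O_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Part (1) follows from Theorem~\ref{thm_DKK}. Every rotation is both an
in-run and an out-run, so Theorem~\ref{thm_corner} gives (2). For $k\ge2$
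the two kinds of runs are disjoint, and (3) follows from
Theorems~\ref{thm_classification} and~\ref{thm_corner}.
\end{proof}

\section{Enumerative properties}\label{sec_enumeration}

\subsection{A formula in terms of integer flows}

The \defn{Kostant partition function} $K_G(\mathbf b)$ counts the vectors
in $\mathbb N^E$ whose outflow minus inflow is $b_v$ at each vertex $v$.
Put $\Suf_s=\Flow_G$ and $o_v=\outdeg(v)-1$. The Lidskii formula of Baldoni
and Vergne~\cite{BV}, see also \cite[Theorem~1.1]{MM}, states that for
nonnegative integers $(a_v)_{v\ne t}$,
\[
\Vol\Bigl(\sum_{v\ne t}a_v\Suf_v\Bigr)
=\sum_{\mathbf j}\binom{d}{\mathbf j}\prod_{v\ne t}a_v^{j_v}\;
K_G\bigl((j_v-o_v)_{v\ne t},\,0\bigr).
\]
Here $\mathbf j=(j_v)_{v\neq t}$ runs over the weak compositions of $d$,
and the last entry is the net flow at $t$. Take $a_s=1$, $a_u=\lambda$, and
all other $a_v$ equal to zero. Together with the mirror symmetry, this
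gives the following description of the terms in Theorem~\ref{thm_main}.

\begin{corollary}\label{cor_flows}
Let $u$ be an inner vertex and $0\le k\le d$.
\begin{enumerate}
\item $V_k(\Suf_u)$ counts the vectors in $\mathbb N^E$ that vanish on the
edges entering $t$, and whose inflow minus outflow is $\outdeg(v)-1$ at
each inner vertex $v\ne u$ and $\outdeg(u)-1-k$ at $u$.
\item $V_k(\Pre_u)$ counts the vectors in $\mathbb N^E$ that vanish on the
edges leaving $s$, and whose outflow minus inflow is $\indeg(v)-1$ at each
inner vertex $v\ne u$ and $\indeg(u)-1-k$ at $u$.
\end{enumerate}
\end{corollary}

\subsection{Log-concavity and the longest linear interval}

We use two classical facts about mixed volumes~\cite{Sch}. The
Alexandrov--Fenchel inequality gives $V_k(K)^2\ge V_{k-1}(K)V_{k+1}(K)$.
Since $\Flow_G$ has full dimension $d$, we also have $V_k(K)>0$ if and only
if $k\le\dim K$. Theorems~\ref{thm_main} and~\ref{thm_corner} now yield the
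following.

\begin{corollary}
Let $F$ be any framing of $G$.
\begin{enumerate}
\item For each corner $c$, the number of maximal cliques with reach at
least $k$ at $c$ is log-concave in $k$.
\item The greatest length of a linear interval of $\Lat_{G,F}$ is the
maximum of $0$, the numbers $\dim\Suf_v$ with $\indeg(v)\ge2$, and the
numbers $\dim\Pre_v$ with $\outdeg(v)\ge2$, where $v$ is inner.
\end{enumerate}
\end{corollary}

\subsection{Some examples}

\begin{example}[Example~\ref{ex_alt} continued]
Let $\nu=(\nu_0,\dots,\nu_b)$ be the lattice path of the stack set $U$,
with $\nu_i$ east steps at height $i$. Then $\indeg(v_{b-i})-1=\nu_i$.
Moreover $\outdeg(v_{b-i})-1$ equals $1$ for $i<b$, and $0$ for $i=b$.

A flow as in Corollary~\ref{cor_flows}(2), for $u=v_{b-i}$, is determined
by its values on the edges entering $t$. After adding $k$ to the value on
the edge $u\to t$, these values form a path $\mu$ weakly above $\nu$ with
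$\mu_i\ge k$, and every such path arises once. Thus $O_k$ counts the pairs
$(\mu,i)$ with $i<b$ and $\mu_i\ge k$. For $k=1$ these are the paths with a
marked valley, which count the edges of the alt $\nu$-associahedron
in~\cite{Ceb}.

The framings of Example~\ref{ex_alt} recover the invariance theorem
of~\cite{CC}. The other framings of the same graph also permute the rows,
and give the cross-Tamari lattices of~\cite{vBC}. Theorem~\ref{thm_main}
covers all of them.
\end{example}

\begin{example}[Products of simplices]
Let $G$ have vertices $0,\dots,n$, with $a_i+1$ parallel edges from $i-1$
to $i$. Then $\Flow_G=\Delta_{a_1}\times\dots\times\Delta_{a_n}$ has
dimension $d=a_1+\dots+a_n$ and volume $M=d!/(a_1!\cdots a_n!)$. One
framing gives the weak order on the permutations of a multiset~\cite{vBC}.
We have
\[
\Vol(\Flow_G+\lambda\Suf_v)=M(1+\lambda)^{a_{v+1}+\dots+a_n},\qquad
\Vol(\Flow_G+\lambda\Pre_v)=M(1+\lambda)^{a_1+\dots+a_v}.
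\]
So for every framing and $2\le k\le d$, the number of linear intervals of
length $k$ is
\[
\frac{M}{\binom dk}\sum_{v=1}^{n-1}
\left[a_v\binom{a_{v+1}+\dots+a_n}{k}
+a_{v+1}\binom{a_1+\dots+a_v}{k}\right].
\]
When all $a_i=1$, this is the number $2\,n!\,(n-k)/(k+1)$ from the
introduction.
\end{example}

\begin{example}[The $3$-dimensional cube]
Take $n=3$ and $a_1=a_2=a_3=1$, and write the routes as binary words. Let
$c_1$ and $c_2$ be the corners at the vertices $1$ and $2$. Ordering every
pair of edges as $0<1$ gives the hexagon in Figure~\ref{fig_cube}.
Reversing the order of the incoming edges of vertex $2$ gives the other
lattice of that figure. Its elements, from bottom to top, are the
following; the third and fourth are incomparable.
\[
\begin{array}{c|c}
C & (r_{c_1}(C),r_{c_2}(C))\\ \hline
\{001,010,011,111\} & (2,0)\\
\{001,010,110,111\} & (1,1)\\
\{001,101,110,111\} & (0,1)\\
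\{000,001,010,110\} & (2,0)\\
\{000,001,101,110\} & (1,0)\\
\{000,100,101,110\} & (0,0)
\end{array}
\]
For $k=0,1,2$, the numbers of cliques with reach at least $k$ are $6,4,2$
at $c_1$ and $6,2,0$ at $c_2$. This agrees with the volumes
$6(1+\lambda)^2$ and $6(1+\lambda)$, as Theorem~\ref{thm_corner} predicts.

The bottom element $\{000,001,011,111\}$ of the hexagon has reaches
$(2,1)$, a pair that does not occur in the table. So the joint distribution
of the reaches at different corners can depend on the framing, although the
distribution at each corner does not.
\end{example}

\end{document}
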